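\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aloc}{A_p^{\mathrm{loc}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[The weights in the transplantation theorem]{A characterization of the weights in the transplantation theorem for Jacobi coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Transplantation, Jacobi coefficients, local Muckenhoupt weights, Hardy inequalities, weighted norm inequalities}
\subjclass[2020]{Primary: 42C10. Secondary: 33C45, 26D15}

\begin{document}

\begin{abstract}
For all $\alpha,\beta,\gamma,\delta>-1$ and $1\le p<\infty$, we determine the weights $w$ for which the transplantation operator between Jacobi coefficients of orders $(\alpha,\beta)$ and $(\gamma,\delta)$ maps $\ell^p(\N,w)$ into itself, and those for which it maps $\ell^p(\N,w)$ into $\ell^{p,\infty}(\N,w)$. For generic parameters the answer consists of a local Muckenhoupt condition and two Hardy conditions. Every exceptional configuration of the parameters is also settled.
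\end{abstract}

\maketitle

\section{Introduction}
For $\alpha,\beta>-1$ and $n\in\N=\{0,1,2,\dots\}$, let $P_n^{(\alpha,\beta)}$ be the Jacobi polynomial of degree $n$, normalized as in \cite{Szego}. With the appropriate constants $t_n^{(\alpha,\beta)}>0$, the functions
\[
p_n^{(\alpha,\beta)}(x)=t_n^{(\alpha,\beta)}\Big(\sin\frac x2\Big)^{\alpha+1/2}\Big(\cos\frac x2\Big)^{\beta+1/2}P_n^{(\alpha,\beta)}(\cos x)
\]
form an orthonormal basis of $L^2(0,\pi)$. The transplantation operator $T=T_{\alpha,\beta}^{\gamma,\delta}$ takes the coefficients $a_n^{(\alpha,\beta)}(F)=\int_0^\pi Fp_n^{(\alpha,\beta)}\,dx$ of a function $F$ to its coefficients $a_n^{(\gamma,\delta)}(F)$. It is the unitary operator on $\ell^2(\N)$ given by
\[
Tf(n)=\sum_{m=0}^\infty K(n,m)f(m),\qquad K(n,m)=\int_0^\pi p_n^{(\gamma,\delta)}(x)p_m^{(\alpha,\beta)}(x)\,dx.
\]
We speak of the \emph{ultraspherical case} when $\alpha=\beta$ and $\gamma=\delta$. In that case $K(n,m)=0$ for odd $n-m$.

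Askey and Wainger \cite{AW}, in the ultraspherical case, and Askey \cite{Askey}, for all parameters in $[-1/2,\infty)$, proved that $T$ is bounded on $\ell^p$ with the weights $(n+1)^s$, where $1<p<\infty$ and $-1<s<p-1$. Betancor, Castro, Fari\~na, and Rodr\'iguez-Mesa \cite{BCFR} treated Muckenhoupt weights in the ultraspherical case with parameters larger than $1/2$. The most general result that we know is due to Arenas, Ciaurri, and Labarga \cite[Theorem 1.1]{ACL}. It says that, if all the parameters are at least $-1/2$, $\alpha\ne\gamma$, and $\beta\ne\delta$, then $w\in A_p(\N)$ is sufficient for the strong type $(p,p)$ when $p>1$, and for the weak type when $p=1$. The same authors proved the corresponding statement for the Riesz transform $T_{\alpha,\beta}^{\alpha+1,\beta}$ in \cite{ACL2}.

In the continuous setting, parameters below $-1/2$ and weights outside $A_p$ appear in Muckenhoupt's memoir \cite{Muck} on Jacobi series. For the Hankel transform, Nowak and Stempak \cite{NS} obtained weighted transplantation inequalities from a local $A_p$ condition and Hardy conditions. They used Schindler's explicit kernel \cite{Sch}, which degenerates when the orders differ by an even integer. Their work is the model for our generic conditions. Characterizations of weights for the discrete Hilbert transform, which underlies the trigonometric cases of $T$, go back to \cite{HMW} and \cite{And}.

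Here we remove all the restrictions on the parameters in \cite{ACL}, and we replace $A_p(\N)$ by conditions which are necessary and sufficient. A feature absent from the Hankel setting is that both endpoints of $(0,\pi)$ contribute to $K$, and their contributions may cancel for one parity of $n-m$. This accounts for several of the cases below.

Some notation is needed to state the result. A weight $w$ is a strictly positive sequence on $\N$. We put $w(E)=\sum_{n\in E}w(n)$, $w_e(n)=w(2n)$, and $w_o(n)=w(2n+1)$. Given $1\le p<\infty$, let
\[
X=\ell^p(\N,w),\qquad Y=\ell^p(\N,w)\quad\text{or}\quad Y=\ell^{p,\infty}(\N,w),
\]
where $\|f\|_{\ell^p(\N,w)}=\|fw^{1/p}\|_{\ell^p}$ and $\|f\|_{\ell^{p,\infty}(\N,w)}=\sup_{t>0}t\,w(\{|f|>t\})^{1/p}$. We also write $\|g\|_{X'}=\|gw^{-1/p}\|_{\ell^{p'}}$, with $1/p+1/p'=1$. The symbols $X(E)$, $Y(E)$, and $X'(E)$ indicate restriction to $E\cap\N$. We call $T$ bounded from $X$ into $Y$ if $\|Tf\|_Y\le C\|f\|_X$ for finitely supported $f$. By Fatou's lemma the inequality then holds on $\ell^2(\N)\cap X$.

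The class $A_p(\N)$ is defined by the inequality
\begin{equation}
\label{eq:Ap}
\|1\|_{X(I)}\|1\|_{X'(I)}\le C|I|
\end{equation}
for all finite intervals $I\subset\N$. The local class $\Aloc$ requires it only for $I=\{r,\dots,s\}$ with $s\le 2r$.

The parameters enter through the numbers
\[
a=\frac{\gamma-\alpha}2,\qquad b=\frac{\delta-\beta}2,\qquad d=a+b,\qquad A=\gamma^2-\alpha^2,\qquad B=\delta^2-\beta^2,
\]
and the exponents
\[
\sigma=\min\{e(\alpha,\gamma),e(\beta,\delta)\},\qquad \tau=\min\{e(\gamma,\alpha),e(\delta,\beta)\},
\]
where $e(x,y)=\infty$ if $x-y\in2\N$ and $e(x,y)=x+1/2$ otherwise. For $q\in\{1,2\}$, $h\in\Z$, and $i,j\in\N$ we define
\begin{multline}
\label{eq:char}
[w]_{q,h}^{i,j}=\sup_{r\in\Z}\Big\|\frac{|n-r|^i}{(n+1)^{\sigma+1+i+j}}\Big\|_{Y(r+q\N)}\big\||m-r-h|^j(m+1)^\sigma\big\|_{X'(r+h-q\N)}\\
+\sup_{r\in\Z}\big\||n-r|^i(n+1)^\tau\big\|_{Y(r-q\N)}\Big\|\frac{|m-r-h|^j}{(m+1)^{\tau+1+i+j}}\Big\|_{X'(r+h+q\N)}.
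\end{multline}
Here $0^0=1$ and $0\cdot\infty=0$. The first supremum is omitted if $\sigma=\infty$, and the second one if $\tau=\infty$. In all cases but one we only need $[w]_{q,h}:=[w]_{q,h}^{0,0}$.

\begin{thm}
\label{thm:main}
Let $\alpha,\beta,\gamma,\delta>-1$, $1\le p<\infty$, and let $w$ be any weight.
\begin{enumerate}
\item[i)] Suppose that $(a,b)\notin\Z^2$. Then $T$ is not bounded on $\ell^1(\N,w)$. For every other choice of $p$ and $Y$, it is bounded from $X$ into $Y$ if and only if
\[
\begin{array}{ll}
w\in\Aloc,\ [w]_{1,0}<\infty, & \text{when } a-b\notin2\Z;\\[3pt]
w_e,w_o\in\Aloc,\ [w]_{2,0}<\infty, & \text{in the ultraspherical case};\\[3pt]
w_e,w_o\in\Aloc,\ [w]_{1,0}<\infty, & \text{in the other cases with } a-b\in2\Z.
\end{array}
\]
\item[ii)] Suppose that $(a,b)\in\Z^2$, and let $d'=d-\sgn d$. Then $T$ is bounded from $X$ into $Y$ if and only if $w(n)\le Cw(n+d)$ for $n\ge|d|$ and
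\[
\begin{array}{ll}
{[w]_{1,d}}<\infty, & \text{when } A\ne B;\\[3pt]
{[w]_{2,d}}<\infty, & \text{when } A=B,\ \alpha=\beta;\\[3pt]
{[w]_{2,d}}+[w]_{2,d'}^{2,0}+[w]_{2,d'}^{0,2}<\infty, & \text{when } A=B,\ \alpha\ne\beta.
\end{array}
\]
\end{enumerate}
\end{thm}

The second line of ii) is the ultraspherical case. The third one occurs, for instance, for $T_{3,0}^{5,4}$. In the generic situation, where none of $a$, $b$, and $(a-b)/2$ is an integer, we have $\sigma=\min\{\alpha,\beta\}+1/2$ and $\tau=\min\{\gamma,\delta\}+1/2$. Then $T$ is bounded on $\ell^p(\N,w)$, $1<p<\infty$, exactly when $w\in\Aloc$ and
\begin{gather*}
\sup_{r}\Bigg(\sum_{n\ge r}\frac{w(n)}{(n+1)^{p(\sigma+1)}}\Bigg)\Bigg(\sum_{m\le r}(m+1)^{p'\sigma}w(m)^{1-p'}\Bigg)^{p-1}<\infty,\\
\sup_{r}\Bigg(\sum_{n\le r}(n+1)^{p\tau}w(n)\Bigg)\Bigg(\sum_{m\ge r}\frac{w(m)^{1-p'}}{(m+1)^{p'(\tau+1)}}\Bigg)^{p-1}<\infty.
\end{gather*}

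The first two corollaries give the exact ranges of validity of the theorems in \cite{Askey} and \cite{ACL}.

\begin{cor}
\label{cor:power}
Let $w(n)=(n+1)^s$. For $1<p<\infty$, both the strong and the weak type $(p,p)$ of $T$ are equivalent to
\[
-\tau<\frac{s+1}p<\sigma+1.
\]
The strong type $(1,1)$ is equivalent to these inequalities together with $(a,b)\in\Z^2$. The weak type $(1,1)$ is equivalent to $-\tau\le s+1\le\sigma+1$, with the first inequality strict if $\tau=0$.
\end{cor}

\begin{cor}
\label{cor:Ap}
Let $Y=X$ if $p>1$ and $Y=\ell^{1,\infty}(\N,w)$ if $p=1$. Then $T$ is bounded from $X$ into $Y$ for every $w\in A_p(\N)$ if and only if $\sigma,\tau\ge0$.
\end{cor}

The inequality for coefficients holds for every function for which it makes sense.

\begin{cor}
\label{cor:coef}
If $T$ is bounded from $X$ into $Y$, then
\[
\|a_n^{(\gamma,\delta)}(F)\|_Y\le C\|a_n^{(\alpha,\beta)}(F)\|_X
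\]
whenever $Fp_0^{(\alpha,\beta)}$ and $Fp_0^{(\gamma,\delta)}$ are integrable on $(0,\pi)$.
\end{cor}

Since $T^{-1}=T_{\gamma,\delta}^{\alpha,\beta}$, two applications of the theorem also characterize the weights for which the two sequences of coefficients have equivalent norms.

\section{Proof of Theorem \ref{thm:main}}
Throughout the paper,
\[
N=n+\frac{\gamma+\delta+1}2,\qquad M=m+\frac{\alpha+\beta+1}2,\qquad k=N-M=n-m+d.
\]
Interchanging $(\alpha,\beta)$ and $(\gamma,\delta)$ transposes $K$, changes the signs of $a$, $b$, and $k$, and swaps $\sigma$ and $\tau$. It is therefore enough to describe $K$ for $k\ge0$. There we may take $n$ large, since finitely many entries do not affect boundedness.

Close to the diagonal, $K$ will be compared with the convolution kernel
\[
\kappa(j)=\frac{\sin\pi a+(-1)^j\sin\pi b}{\pi(j+d)}\quad(j\in\Z,\ j\ne-d),\qquad \kappa(-d)=\cos\pi a\quad(\text{if }d\in\Z).
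\]
Far from it we use the function which appears in Schindler's kernel,
\[
\Phi_{\alpha,\gamma}(t)=\frac{2\Gamma(\alpha+a+1)}{\Gamma(\alpha+1)\Gamma(a)}\,{}_2F_1(\alpha+a+1,1-a;\alpha+1;t^2),
\]
and its analogue $\Phi_{\beta,\delta}$. Note that $\Phi_{\alpha,\gamma}\equiv0$ if $-a\in\N$, and that $\Phi_{\alpha,\gamma}(0)\ne0$ otherwise. We also put
\[
c_m^{(\alpha,\beta)}=\frac{t_m^{(\alpha,\beta)}\Gamma(m+\alpha+1)}{\sqrt2\,m!}.
\]
These numbers are positive, and $c_m^{(\alpha,\beta)}\sim m^{\alpha+1/2}$ because $t_m^{(\alpha,\beta)}=\sqrt{2m}\,(1+O(1/m))$.

\begin{propo}
\label{propo:asym}
Let $\alpha,\beta,\gamma,\delta>-1$.
\begin{enumerate}
\item[(a)] If $1/8\le(m+1)/(n+1)\le8$, then
\[
|K(n,m)-\kappa(n-m)|\le\frac C{n+1}\log\Big(2+\frac n{1+|n-m|}\Big).
\]
\item[(b)] For $k>0$ and large $n$,
\[
K(n,m)=\frac{c_m^{(\alpha,\beta)}}{N^{\alpha+3/2}}\Big(\Phi_{\alpha,\gamma}\Big(\frac MN\Big)+e_1\Big)+(-1)^{n+m}\frac{c_m^{(\beta,\alpha)}}{N^{\beta+3/2}}\Big(\Phi_{\beta,\delta}\Big(\frac MN\Big)+e_2\Big),
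\]
where $e_1,e_2\to0$ as $n\to\infty$, uniformly in $m\le t_0n$ for each $t_0<1$.
\item[(c)] If $-a\in\N$, then $e_1=0$. If $a$ is a positive integer, then $e_1\to0$ uniformly in the whole range $k>0$. The same holds for $b$ and $e_2$.
\end{enumerate}
\end{propo}

Let $\mathcal P(n,m)=(m+1)^\sigma(n+1)^{-\sigma-1}$, with $\mathcal P=0$ if $\sigma=\infty$. For large $n$, parts (b) and (c) give
\begin{equation}
\label{eq:far-up}
|K(n,m)|\le C\mathcal P(n,m),\qquad m\le n/2.
\end{equation}
If $\sigma<\infty$ and $\varepsilon$ is small, they also show that, for large $n$ and at least one parity of $n-m$,
\begin{equation}
\label{eq:far-low}
K(n,m)\text{ has constant sign and }|K(n,m)|\ge c\,\mathcal P(n,m),\qquad m\le\varepsilon n.
\end{equation}
Indeed, for $\alpha\ne\beta$ one of the two terms in (b) dominates the other, and for $\alpha=\beta$ the numbers $\Phi_{\alpha,\gamma}(0)\pm\Phi_{\beta,\delta}(0)$ cannot both vanish. Moreover, \eqref{eq:far-low} holds for each parity unless $\alpha=\beta$ and $|\Phi_{\alpha,\gamma}(0)|=|\Phi_{\beta,\delta}(0)|$.

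When $a$ and $b$ are integers, $\kappa$ vanishes except at $-d$, and finer information is required.

\begin{propo}
\label{propo:int}
Let $(a,b)\in\Z^2$ and $\sigma<\infty$. Put
\[
\omega(n,m)=\begin{cases}|\alpha-\beta|\,(k-1)^2/(n+1)^2,&\text{if $A=B$ and $k$ is odd},\\ 1,&\text{otherwise}.\end{cases}
\]
For $k\ge1$ and large $n$ we have $|K|\le C\omega\mathcal P$. Moreover, there is $\varepsilon>0$ such that, for large $n$, in each of the regions $m\le\varepsilon n$ and $1\le k\le\varepsilon n$ we have $|K|\ge c\,\omega\mathcal P$, and the sign of the nonzero entries depends only on the parity of $k$.
\end{propo}

These propositions are proved in Sections \ref{sec:asym} and \ref{sec:int}. We will combine them with a discrete form of known results on Hardy operators (see \cite{MuckH,AM} for $\ell=0$ and \cite{MRS,LS} for more general kernels). We include a proof which covers both choices of $Y$. It uses the inequality
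\begin{equation}
\label{eq:disj}
\Big\|\sum_\nu g_\nu\Big\|_Y^p\le\sum_\nu\|g_\nu\|_Y^p\qquad\text{for disjointly supported }g_\nu.
\end{equation}

\begin{lem}
\label{lem:Hardy}
Let $X$ and $Y$ be defined over $\Z$, possibly with different weights. Let $\phi,\psi\ge0$ and $\ell\in\{0,2\}$. The operator $f\mapsto\phi(n)\sum_{m\le n}(n-m)^\ell\psi(m)f(m)$ is bounded from $X$ into $Y$ if and only if
\[
\sup_{r\in\Z}\|(n-r)^i\phi\|_{Y([r,\infty))}\|(r-m)^j\psi\|_{X'((-\infty,r])}<\infty
\]
for $(i,j)=(\ell,0)$ and $(i,j)=(0,\ell)$.
\end{lem}

\begin{proof}
Necessity follows from $(n-m)^\ell\ge(n-r)^i(r-m)^j$ for $m\le r\le n$.

Conversely, let $f\ge0$ be finitely supported with $\psi f\ne0$, and consider the nondecreasing sequence $g_\ell(n)=\sum_{m\le n}(n-m)^\ell\psi(m)f(m)$. Let $r_{-1}=-\infty$, let $r_0$ be the first integer where $g_\ell>0$, and let $r_{\nu+1}$ be the first integer where $g_\ell>4g_\ell(r_\nu)$. If there is none, put $r_{\nu+1}=\infty$ and stop. Thus $g_\ell\le4g_\ell(r_\nu)$ on $I_\nu=[r_\nu,r_{\nu+1})$. Write
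\[
G_\nu=\sum_{r_{\nu-1}<m\le r_\nu}(r_\nu-m)^\ell\psi(m)f(m).
\]
For $\ell=0$ we have $g_0(r_\nu)\le2G_\nu$. Given any map $\rho:\Z\to\Z$, we apply \eqref{eq:disj} on the sets $\rho^{-1}(I_\nu)$ and H\"older's inequality to each $G_\nu$. This gives
\begin{equation}
\label{eq:rho}
\|\phi\cdot(g_0\circ\rho)\|_Y\le8\|f\|_X\sup_r\|\phi\|_{Y(\{\rho\ge r\})}\|\psi\|_{X'((-\infty,r])}.
\end{equation}
The choice $\rho(n)=n$ settles the case $\ell=0$.

For $\ell=2$ we have $g_2(r_0)=G_0$ and, if $\nu\ge1$,
\[
g_2(r_\nu)\le G_\nu+2g_2(r_{\nu-1})+2(r_\nu-r_{\nu-1})^2g_0(r_{\nu-1}).
\]
The middle term is less than $g_2(r_\nu)/2$ and is absorbed. The terms $G_\nu$ are summed as before, using the condition with $(i,j)=(0,2)$. To the last terms we apply \eqref{eq:rho}, with $\rho=r_{\nu-1}$ and $(r_\nu-r_{\nu-1})^2\phi$ in place of $\phi$ on $I_\nu$. Since $r_\nu-r_{\nu-1}\le n-r$ when $n\in I_\nu$ and $\rho(n)\ge r$, the condition with $(i,j)=(2,0)$ completes the proof.
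\end{proof}

Consider the nonnegative kernels
\[
H_{q,h}^\ell(n,m)=|n+h-m|^\ell\Big(\frac{(m+1)^\sigma\chi_{q\N}(n+h-m)}{(n+1)^{\sigma+1+\ell}}+\frac{(n+1)^\tau\chi_{q\N}(m-n-h)}{(m+1)^{\tau+1+\ell}}\Big),
\]
where a term with an infinite exponent is omitted. We apply the lemma on each residue class modulo $q$, after a reflection in the case of the second term, and obtain
\begin{equation}
\label{eq:H}
H_{q,h}^\ell\text{ is bounded from $X$ into $Y$}\iff[w]_{q,h}^{\ell,0}+[w]_{q,h}^{0,\ell}<\infty.
\end{equation}

Necessity will rest on two elementary facts. First, let $T$ be bounded from $X$ into $Y$. Suppose that on $E\times E'$ we have $|K(n,m)|\ge\phi(n)\psi(m)$, with $\phi,\psi\ge0$, and that the sign of the nonzero entries depends only on the parity of $n-m$. Splitting $E$ and $E'$ by parity and applying $T$ to nonnegative sequences, we get
\begin{equation}
\label{eq:test}
\|\phi\|_{Y(E)}\|\psi\|_{X'(E')}\le C.
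\end{equation}
Second, let
\[
\Theta(E,E')=w(E)^{1/p}\|1\|_{X'(E')}=\|1\|_{Y(E)}\|1\|_{X'(E')}.
\]
This quantity is monotone and subadditive in each set. H\"older's inequality gives $\Theta(E,E')\ge|E\cap E'|$, and hence
\begin{equation}
\label{eq:chain}
\Theta(E_1,E_4)\le\frac{\Theta(E_1,E_2)\,\Theta(E_3,E_4)}{|E_2\cap E_3|}.
\end{equation}
For instance, applying \eqref{eq:chain} along a chain of overlapping intervals, we see that a weight in $\Aloc$ satisfies \eqref{eq:Ap} on all subintervals of $[r/L,Lr]$, with a constant depending on $L$ but not on $r$.

Both facts are symmetric in $Y$ and $X'$, and transposition turns the second supremum in \eqref{eq:char} into one of the first kind with these two spaces interchanged. So, when proving necessity, we only treat the first supremum. It suffices to bound it for large $r$, because this forces the finitely many remaining nonzero terms to be finite. Below, $\Pi$ and $\Pi'$ denote parity classes in $\N$.

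\subsection*{Sufficiency in part i)}
Let $J_\nu=\{n:2^\nu\le n+1<2^{\nu+1}\}$ and $J_\nu^*=J_{\nu-1}\cup J_\nu\cup J_{\nu+1}$. Outside $\bigcup_\nu J_\nu\times J_\nu^*$, and apart from finitely many entries, \eqref{eq:far-up} and its transpose give $|K|\le CH_{q,0}^0$. Here $q=2$ in the ultraspherical case and $q=1$ otherwise. By \eqref{eq:H} and \eqref{eq:disj}, it remains to bound $T$ from $X(J)$ into $Y(J)$, uniformly for $J=J_\nu^*$. Put $R=|J|$. On $J\times J$, Proposition \ref{propo:asym}(a) gives
\[
|K(n,m)-\kappa(n-m)|\le C\Lambda(n-m),\qquad\Lambda(j)=\frac1R\log\Big(2+\frac R{1+|j|}\Big).
\]

For weights in $A_p(\N)$, the discrete Hilbert transform $\mathcal H$ and the Hardy--Littlewood maximal operator $\mathcal M$ are of strong type $(p,p)$ if $p>1$, and of weak type if $p=1$ (see \cite{HMW}, \cite[Theorem 2.1]{BCFR}, and \cite[Chapter 7]{Duo}). A weight satisfying \eqref{eq:Ap} on the subintervals of an interval extends to $A_p(\N)$ by repeated reflection, with a comparable constant. Since $1/(j+d)=1/j+O(j^{-2})$,
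\[
|\kappa*f|\le C\big(|\mathcal Hf|+|\mathcal H((-1)^{(\cdot)}f)|+\mathcal Mf\big).
\]
This handles $\kappa$ when $w\in\Aloc$. If $a-b\in2\Z$, then $\kappa$ vanishes at all odd integers (if $d$ is odd, so is $2a$, and $\kappa(-d)=0$). In that case we apply the same argument to $w_e$ and $w_o$ separately.

In every case $w_e,w_o\in\Aloc$. Let $E=J\cap\Pi$ and $E'=J\cap\Pi'$. The reverse H\"older inequality \cite[Chapter 7]{Duo} holds uniformly on these sets for $w$ and, if $p>1$, for $w^{1-p'}$. Also, $\sum_{|j|\le R}\Lambda(j)^s\le C_sR^{1-s}$ for every $1\le s<\infty$. Hence H\"older's inequality yields, for $m,n\in J$,
\begin{align*}
\|\Lambda(\cdot-m)\|_{X(E)}&\le CR^{-1}w(E)&&\text{if }p=1,\\
\|\Lambda(n-\cdot)\|_{X'(E')}&\le CR^{-1}\|1\|_{X'(E')}&&\text{if }p>1.
\end{align*}
Thus the kernel $\Lambda(n-m)$ maps $X(E')$ into $X(E)$ with norm at most $C\Theta(E,E')/R$. For $\Pi=\Pi'$ this is bounded by the local condition. In the ultraspherical case nothing else is needed, since $K$ and $\kappa$ vanish for $\Pi\ne\Pi'$. In the other cases we note that $\sigma,\tau<\infty$, so that $H_{1,0}^0\ge c/R$ on $J\times J$. Then \eqref{eq:test}, applied to this bounded kernel, gives $\Theta(J,J)\le CR$.

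\subsection*{Necessity in part i)}
Choose $\iota\in\{0,1\}$ with $\sin\pi a+(-1)^\iota\sin\pi b\ne0$. By Proposition \ref{propo:asym}(a), there are $j_0\ge2$ and $\varepsilon>0$ such that
\begin{equation}
\label{eq:near-low}
|K(n,m)|\ge\frac c{|n-m|},\qquad j_0\le|n-m|\le\varepsilon n,\quad n-m\equiv\iota\pmod2,
\end{equation}
and the sign of these entries depends only on that of $n-m$. If $m$ minimizes $w$ on $[r,2r]$, it follows that $\sum_n|K(n,m)|w(n)\ge c\,w(m)\log r$ for large $r$. So $T$ is not bounded on $\ell^1(\N,w)$.

Suppose now that $T$ is bounded from $X$ into $Y$.

\emph{Step 1: the local conditions.} The set of $j\in\Z$ such that $w(m+j)\le C_jw(m)$ for all large $m$ is closed under addition. It contains every $j$ with $\kappa(j)\ne0$, because $K(m+j,m)\to\kappa(j)$. Hence it contains $\pm2$, that is, $w(n)\simeq w(n+2)$.

Let $I\subset[r,2r]$ be an interval with $j_0\le|I|\le\varepsilon r/4$. Put $E=I\cap\Pi$ and $E'=E+2|I|+\iota$. By \eqref{eq:near-low} and \eqref{eq:test}, both $\Theta(E,E')$ and $\Theta(E',E)$ are at most $C|I|$. Then \eqref{eq:chain} gives $\Theta(E,E)\le C|I|$. For shorter intervals this bound follows from $w(n)\simeq w(n+2)$, and for longer ones from \eqref{eq:chain}. Thus $w_e,w_o\in\Aloc$.

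If $a-b\notin2\Z$, then $\kappa$ is nonzero at some odd integer. This is clear if $\sin\pi a\ne\sin\pi b$. Otherwise $d$ is an odd integer and $2a=d+(a-b)$ is not, so $\kappa(-d)\ne0$. The set considered above is then all of $\Z$. Therefore $w(n)\simeq w(n+1)$, and $w\in\Aloc$.

\emph{Step 2: blocks.} Let $\Delta=[r/L,Lr]$, with $L$ fixed and large. By Step 1, $\Theta(\Delta\cap\Pi,\Delta\cap\Pi)\le Cr$. We claim that, outside the ultraspherical case,
\begin{equation}
\label{eq:block}
\Theta(\Delta,\Delta)\le Cr.
\end{equation}
Only the case $a-b\in2\Z$ needs a proof, and then neither $a$ nor $b$ is an integer. For odd $n-m$, if $n\to\infty$ and $m/n\to t\in(0,1)$, then
\[
nK(n,m)\longrightarrow t^{\alpha+1/2}\Phi_{\alpha,\gamma}(t)-t^{\beta+1/2}\Phi_{\beta,\delta}(t).
\]
If $\alpha\ne\beta$, this limit is nonzero for some small $t$. For small $\eta>0$ and $\Pi\ne\Pi'$, \eqref{eq:test} gives
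\[
\Theta\big(\Pi\cap[r,(1+\eta)r],\,\Pi'\cap[tr,(1+\eta)tr]\big)\le Cr.
\]
Two applications of \eqref{eq:chain} yield $\Theta(\Delta\cap\Pi,\Delta\cap\Pi')\le Cr$, and \eqref{eq:block} follows. If $\alpha=\beta$, then $\gamma\ne\delta$, and we argue with the transposed kernel.

\emph{Step 3: the Hardy conditions.} Put $\phi(n)=(n+1)^{-\sigma-1}$ and $\psi(m)=(m+1)^\sigma$. By \eqref{eq:far-low} and \eqref{eq:test}, for each $\Pi'$ there is $\Pi$ such that, for large $r$,
\begin{equation}
\label{eq:sep}
\|\phi\|_{Y(\Pi\cap[r,\infty))}\|\psi\|_{X'(\Pi'\cap[0,\varepsilon r])}\le C.
\end{equation}
Assume first that \eqref{eq:block} holds, and let $I=[2^\nu r,2^{\nu+1}r)$. Since $\Theta(I\cap\Pi,I\cap\Pi)\ge c|I|$, we have $w(I)\le Cw(I\cap\Pi)$ and $\|1\|_{X'(I)}\le C\|1\|_{X'(I\cap\Pi)}$. As $\phi$ is comparable to a constant on each such $I$, we can delete $\Pi$ from \eqref{eq:sep}. Then we can delete $\Pi'$ by adding over its two values. Now split $[r,\infty)$ at $r/\varepsilon$ and $[0,r]$ at $\varepsilon r$. Three of the four resulting products of norms are controlled by \eqref{eq:sep}, and the fourth one by \eqref{eq:block}. Hence $[w]_{1,0}<\infty$.

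In the ultraspherical case $\Pi=\Pi'$ in \eqref{eq:sep}, and the same splitting within each parity class gives $[w]_{2,0}<\infty$.

\subsection*{Proof of part ii)}
Apart from finitely many entries, Proposition \ref{propo:int}, Proposition \ref{propo:asym}(c), and their transposes show that for $k\ne0$ the kernel $|K|$ is bounded by a multiple of
\[
H_{1,d}^0,\qquad H_{2,d}^0,\qquad\text{or}\qquad H_{2,d}^0+H_{2,d'}^2
\]
in the three respective cases. The entries with $k=0$ are bounded by $1$, so they define a bounded operator if $w(n)\le Cw(n+d)$. Sufficiency now follows from \eqref{eq:H}.

Conversely, let $T$ be bounded. Since $K(n,n+d)\to(-1)^a$, we have $w(n)\le Cw(n+d)$. Consequently the entries with $k=0$ may be replaced by any bounded sequence without losing boundedness. Assuming $\sigma<\infty$, we replace them by $\pm1/(n+1)$, so that the lower bound and the sign property in Proposition \ref{propo:int} hold for $0\le k\le\varepsilon n$.

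Let $[w]_{q,h}^{i,j}$ be one of the quantities in the relevant line of ii). Let $\phi_r(n)$ and $\psi_r(m)$ be the sequences in its first supremum, extended by zero outside $r+q\N$ and $r+h-q\N$. Then
\[
\phi_r(n)\psi_r(m)\le C\omega(n,m)\mathcal P(n,m),
\]
and the left-hand side vanishes for $k<0$. Indeed, on its support $k$ is even if $(q,h)=(2,d)$. If $(q,h)=(2,d-1)$, then $k$ is odd and $k-1=(n-r)+(r+h-m)$.

Fix $\lambda>1$ with $\lambda^{-4}>1-\varepsilon/2$ and $\nu_0$ with $\lambda^{\nu_0}\ge2/\varepsilon$. For large $r$, let $I_\nu=[\lambda^\nu r,\lambda^{\nu+1}r)$. Split the support of $\phi_r$ into its parts in $I_0,\dots,I_{\nu_0}$ and a final piece. Split that of $\psi_r$ into its parts in $I_{-\nu_0},\dots,I_0$ and an initial piece. We must bound the product of the norms on each pair of pieces.

If the final or the initial piece is involved, then $m\le\varepsilon n$ and \eqref{eq:test} applies. On $I_\mu\times I_\nu$ with $\mu-\nu\le3$ we have $k\le\varepsilon n$, and \eqref{eq:test} applies again. On the other pairs $\phi_r\psi_r\le C/r$, so it suffices to show that
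\begin{equation}
\label{eq:gap}
\Theta(I_\mu,I_\nu)\le Cr,\qquad\mu-\nu\ge2,\quad|\mu|,|\nu|\le\nu_0.
\end{equation}
In the ultraspherical case $d$ is even, and all the sets in \eqref{eq:gap} are to be intersected with the parity class of $r$. If $\mu-\nu\in\{2,3\}$, then $cr\le k\le\varepsilon n$ and $\omega\mathcal P\ge c/r$, so \eqref{eq:gap} follows from \eqref{eq:test}. Every larger difference is a sum of twos and threes, so the general case follows from \eqref{eq:chain}. This finishes the proof of Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:power}]
Power weights satisfy the local and the shift conditions, and always $[w]_{q,h}^{i,j}\le C[w]_{q,h}$. So we only have to examine $[w]_{q,h}$. Put $\theta=(s+1)/p$.

In the first supremum, the factors are comparable to $r^{\theta-\sigma-1}$ and $r^{\sigma+1-\theta}$ if $\theta<\sigma+1$, and the first factor is infinite if $\theta>\sigma+1$. If $\theta=\sigma+1$, the first factor is infinite for the strong norm and comparable to $1$ for the weak one, while the second is comparable to $(\log r)^{1/p'}$.

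In the second supremum, the factors are comparable to $r^{\theta+\tau}$ and $r^{-\theta-\tau}$ if $\theta>-\tau$. Otherwise the second factor is infinite, unless $p=1$ and $\theta=-\tau$, when it equals $1$. In that case the first factor is bounded for the weak norm if $\tau\ne0$, and it is comparable to $\log r$ in the remaining cases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Ap}]
Necessity follows from Corollary \ref{cor:power} applied to the power weights in $A_p(\N)$. Conversely, $A_p(\N)$ weights satisfy the local and the shift conditions. If $\sigma,\tau\ge0$, then $H_{q,h}^\ell(n,m)\le C/(n+m+1)$. This kernel is dominated by those of the classical Hardy operator and its adjoint, which are bounded from $X$ into $Y$ for $w\in A_p(\N)$ (see \cite{AM} and the proof of \cite[Theorem 2.1]{BCFR}). Now use \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:coef}]
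We may assume that $f(m)=a_m^{(\alpha,\beta)}(F)$ is in $X$. The rows of $K$ belong to $X'$, so $\sum_mK(n,m)f(m)$ converges absolutely. By Fatou's lemma it suffices to identify this sum with $a_n^{(\gamma,\delta)}(F)$.

Put $u=p_0^{(\alpha,\beta)}$, $d\mu=u^2\,dx$, and $g=p_n^{(\gamma,\delta)}/u\in L^2(\mu)$. The Jacobi heat semigroup $W_t$ on $L^2(\mu)$ satisfies
\[
W_tg=\sum_me^{-tm(m+\alpha+\beta+1)}K(n,m)\,p_m^{(\alpha,\beta)}/u,
\]
with uniform convergence. For $t\le1$ its kernel is at most $Ce^{-c|x-y|^2/t}/\mu(B(x,\sqrt t))$, by \cite[Section 7]{CKP}. Hence $|W_tg|$ is dominated by the maximal function of $g$ with respect to $\mu$. This is at most $C_n(1+p_0^{(\gamma,\delta)}/u)$, as one sees by averaging powers. Multiply the series by $Fu$, integrate, and let $t\to0$ along a sequence for which $W_tg\to g$ almost everywhere. Dominated convergence gives the claim.
\end{proof}

\section{Proof of Proposition \ref{propo:asym}}
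\label{sec:asym}
We separate the contributions of the two endpoints by moving the path of integration into the upper half-plane, as is classically done for integrals of products of Bessel functions. Let
\[
\Omega=\{x:0\le\re x\le\pi,\ \im x\ge0\}\setminus\{0,\pi\},
\]
and let $\rho(x)=(\sin\frac x2)^{\gamma+1/2}(\cos\frac x2)^{\delta+1/2}$, with principal powers. For $x\in\Omega$ with $\im x>0$, define the function of the second kind
\begin{equation}
\label{eq:Q}
Q_n(x)=Q_n^{(\gamma,\delta)}(x)=\frac{\sin x}{\pi i\,\rho(x)}\int_0^\pi\frac{p_n^{(\gamma,\delta)}(y)\rho(y)}{\cos x-\cos y}\,dy.
\end{equation}
By \cite[(4.24.2)]{Szego}, $p_n^{(\gamma,\delta)}$ solves
\begin{equation}
\label{eq:ode}
-u''+V_{\gamma,\delta}u=N^2u,\qquad V_{\gamma,\delta}(x)=\frac{4\gamma^2-1}{16\sin^2(x/2)}+\frac{4\delta^2-1}{16\cos^2(x/2)}.
\end{equation}
We write $\theta_\gamma=(2\gamma+1)\pi/4$ and $j_\alpha(z)=\Gamma(\alpha+1)(z/2)^{-\alpha}J_\alpha(z)$, and $H_\gamma^{(1)}$ denotes the Hankel function. The next two lemmas are proved in Section \ref{sec:lemmas}.

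\begin{lem}
\label{lem:Q}
For $n\ge1$, $Q_n$ extends analytically to $\Omega$, solves \eqref{eq:ode}, and satisfies $\re Q_n=p_n^{(\gamma,\delta)}$ on $(0,\pi)$. For $x\in\Omega$ with $\re x\le2$ and $|x|\ge1/N$,
\[
Q_n(x)=\sqrt{\frac2\pi}\,e^{i(Nx-\theta_\gamma)}\Big(1+O\Big(\frac1N+\frac1{N|x|}\Big)\Big).
\]
Moreover, $Q_n(\zeta/N)\to\sqrt\zeta\,H_\gamma^{(1)}(\zeta)$ as $n\to\infty$, for $\re\zeta=1$ and $\im\zeta\ge0$.
\end{lem}

\begin{lem}
\label{lem:p}
We have
\[
p_m^{(\alpha,\beta)}(x)=\frac{c_m^{(\alpha,\beta)}}{2^\alpha\Gamma(\alpha+1)}\,x^{\alpha+1/2}\,\Xi_m(x),
\]
where $\Xi_m$ is even and analytic in $|x|<\pi$, and its coefficient of $x^{2j}$ is a real polynomial in $M^2$ of degree at most $j$. Also, $|\Xi_m(x)|\le C$ for $|x|\le3/(m+1)$, and $\Xi_m(\zeta/N)\to j_\alpha(t\zeta)$ if $N\to\infty$ and $M/N\to t$. Finally, for $x\in\Omega$ with $\re x\le2/(m+1)\le|x|$,
\[
p_m^{(\alpha,\beta)}(x)=\frac{e^{-i(Mx-\theta_\alpha)}}{\sqrt{2\pi}}\Big(1+O\Big(\frac1{m+1}+\frac1{(m+1)|x|}\Big)\Big).
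\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{propo:asym}]
Let $k>0$ and let $n$ be large, so that $m+1\le2N$. Since $k\in d+\Z$, it is bounded away from zero. Define
\begin{equation}
\label{eq:piece}
\mathcal K(n,m)=\int_0^{1/N}p_n^{(\gamma,\delta)}p_m^{(\alpha,\beta)}\,dx+\re\int_{1/N}^{1/N+i\infty}Q_np_m^{(\alpha,\beta)}\,dx.
\end{equation}
Let $\widetilde{\mathcal K}$ be the same expression for the parameters $(\beta,\alpha)$ and $(\delta,\gamma)$.

On $[1/N,\pi-1/N]$, the integrand of $K$ is $\re(Q_np_m^{(\alpha,\beta)})$. By orthogonality the integral in \eqref{eq:Q} is $O(|\cos x|^{-n-1})$ as $\im x\to\infty$, so $Q_np_m^{(\alpha,\beta)}=O(e^{-k\im x})$ there. We may thus replace the segment by the two vertical half-lines through its endpoints. From the definitions,
\[
p_m^{(\alpha,\beta)}(\pi-\bar x)=(-1)^m\overline{p_m^{(\beta,\alpha)}(x)},\qquad Q_n^{(\gamma,\delta)}(\pi-\bar x)=(-1)^n\overline{Q_n^{(\delta,\gamma)}(x)}.
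\]
It follows that
\begin{equation}
\label{eq:split}
K(n,m)=\mathcal K(n,m)+(-1)^{n+m}\widetilde{\mathcal K}(n,m).
\end{equation}

(a) Let $m\simeq n$. By Lemma \ref{lem:p} and the inequality $\alpha+\gamma+1>-1$, the first integral in \eqref{eq:piece} is $O(1/N)$. For $x=1/N+iy$, the two lemmas give
\[
Q_n(x)p_m^{(\alpha,\beta)}(x)=\frac1\pi e^{i(kx-\pi a)}\Big(1+O\Big(\frac1N+\frac1{1+Ny}\Big)\Big).
\]
(For $|x|\le2/(m+1)$ this only says that the product is bounded.) Therefore
\begin{align*}
\mathcal K(n,m)&=\frac{\sin(\pi a-k/N)}{\pi k}+O\Big(\frac1N+\int_0^\infty\frac{e^{-ky}}{1+Ny}\,dy\Big)\\
&=\frac{\sin\pi a}{\pi k}+O\Big(\frac1N\log\Big(2+\frac Nk\Big)\Big).
\end{align*}
With \eqref{eq:split}, this proves (a) for $k>0$. The case $k<0$ follows by transposition.

If $k=0$, we use the formula \cite[Theorem 8.21.13]{Szego}
\[
p_n^{(\gamma,\delta)}(x)=\sqrt{\frac2\pi}\cos(Nx-\theta_\gamma)+O\Big(\frac1{N\sin x}\Big),\qquad\frac1N\le x\le\pi-\frac1N,
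\]
and its analogue for $p_m^{(\alpha,\beta)}$. The two end intervals contribute $O(1/N)$, and we obtain $K(n,m)=\cos\pi a+O(N^{-1}\log N)$.

(b) We show that the two terms in \eqref{eq:split} are those in the statement. By compactness it suffices to prove that $N^{\alpha+3/2}\mathcal K(n,m)/c_m^{(\alpha,\beta)}\to\Phi_{\alpha,\gamma}(t)$ whenever $n\to\infty$ and $M/N\to t\in[0,1)$.

Substitute $x=\zeta/N$ in \eqref{eq:piece}. On $(0,1)$, Lemma \ref{lem:p} shows that $p_n^{(\gamma,\delta)}(\zeta/N)$ is $O(\zeta^{\gamma+1/2})$ and tends to $\sqrt\zeta J_\gamma(\zeta)$. On the half-line $\re\zeta=1$ we have
\[
|Q_n(\zeta/N)|\le Ce^{-\im\zeta},\qquad|\zeta^{\alpha+1/2}\Xi_m(\zeta/N)|\le C|\zeta|^{\alpha+1}e^{(M/N)\im\zeta}.
\]
The last bound follows from Lemma \ref{lem:p}, treating $|\zeta|\le2N/(m+1)$ and $|\zeta|\ge2N/(m+1)$ separately. By dominated convergence the limit exists and equals $I(-1)$, where
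\[
2^\alpha\Gamma(\alpha+1)I(\lambda)=\int_0^1\zeta^{\alpha-\lambda}J_\gamma(\zeta)j_\alpha(t\zeta)\,d\zeta+\re\int_1^{1+i\infty}\zeta^{\alpha-\lambda}H_\gamma^{(1)}(\zeta)j_\alpha(t\zeta)\,d\zeta.
\]
This expression is continuous in $\lambda<\alpha+\gamma+1$ and $t\in[0,1)$. If $t>0$ and $-1<\lambda<\alpha+\gamma+1$, Jordan's lemma allows us to rotate the half-line back to the real axis. The Weber--Schafheitlin formula \cite[10.22.56]{NIST} then gives
\begin{align*}
I(\lambda)&=t^{-\alpha}\int_0^\infty\zeta^{-\lambda}J_\gamma(\zeta)J_\alpha(t\zeta)\,d\zeta\\
&=\frac{2^{-\lambda}\Gamma\big(\frac{\alpha+\gamma-\lambda+1}2\big)}{\Gamma(\alpha+1)\Gamma\big(\frac{\gamma-\alpha+\lambda+1}2\big)}\,{}_2F_1\Big(\frac{\alpha+\gamma-\lambda+1}2,\frac{\alpha-\gamma-\lambda+1}2;\alpha+1;t^2\Big).
\end{align*}
Letting $\lambda\downarrow-1$, we get $I(-1)=\Phi_{\alpha,\gamma}(t)$. By continuity this also holds for $t=0$.

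(c) Let $a\in\Z$. By \eqref{eq:Q}, on the positive imaginary axis $Q_np_m^{(\alpha,\beta)}$ is a real multiple of $e^{-i\pi a}$, hence real. Let $\Gamma_\eta$ be the quarter circle from $\eta$ to $i\eta$. We deform the half-line in \eqref{eq:piece} into the segment from $1/N$ to $\eta$, followed by $\Gamma_\eta$ and the imaginary axis. The last part does not contribute to the real part, so
\begin{equation}
\label{eq:arc}
\mathcal K(n,m)=\lim_{\eta\to0}\re\int_{\Gamma_\eta}Q_np_m^{(\alpha,\beta)}\,dx.
\end{equation}
The origin is a regular singular point of \eqref{eq:ode}, with exponents $1/2\pm\gamma$. The integral in \eqref{eq:arc} is therefore $O(\eta^{2+\alpha-|\gamma|}|\log\eta|)$. If $a\le0$, then $2+\alpha-|\gamma|>0$, and $\mathcal K=0$.

If $a\ge1$, then $\gamma>2a-1\ge a$. Since $V_{\gamma,\delta}$ is even, the Frobenius expansion gives
\[
Q_n(x)=i\,x^{1/2-\gamma}\Big(\sum_{j=0}^{a-1}s_{n,j}x^{2j}+O(|x|^{2a})\Big),\qquad x\to0.
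\]
The $s_{n,j}$ are real, because $\re Q_n(x)=O(x^{\gamma+1/2})$ for $x>0$. By Lemma \ref{lem:p},
\[
Q_n(x)p_m^{(\alpha,\beta)}(x)=i\,c_m^{(\alpha,\beta)}\sum_{j=0}^{a-1}R_{n,j}(M^2)x^{2j+1-2a}+O(|x|),
\]
where $R_{n,j}$ is a real polynomial of degree at most $j$. The integral of $x^{2j+1-2a}$ over $\Gamma_\eta$ is real for $j<a-1$, and it equals $i\pi/2$ for $j=a-1$. Hence
\[
\mathcal K(n,m)=-\frac\pi2\,c_m^{(\alpha,\beta)}R_{n,a-1}(M^2).
\]
So, for each $n$, $N^{\alpha+3/2}\mathcal K/c_m^{(\alpha,\beta)}$ is a polynomial in $M/N$ of degree at most $2a-2$, and the same is true of $\Phi_{\alpha,\gamma}(M/N)$. Choose $2a-1$ values of $m$ for which $M/N$ tends to distinct points of $(0,1/2)$. By (b) and Lagrange interpolation, the coefficients of the difference $e_1$ tend to zero. Thus $e_1\to0$ uniformly for $|M/N|\le1$.
\end{proof}

\section{Proof of Proposition \ref{propo:int}}
\label{sec:int}
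The bound $|K|\le C\mathcal P$ for $k\ge1$ follows from parts (b) and (c) of Proposition \ref{propo:asym}. The assertions for $m\le\varepsilon n$ follow from \eqref{eq:far-low}. Indeed, $\Gamma(\alpha+a+1)/\Gamma(a)$ is strictly increasing for $a=1,2,\dots$, so \eqref{eq:far-low} holds for both parities except in the ultraspherical case. In that case it holds for even $k$, and $K=\omega=0$ for odd $k$.

We turn to the region $1\le k\le\varepsilon n$. Since $\alpha+\gamma>0$ when $|a|\ge1$, the number $A=2a(\alpha+\gamma)$ has the sign of $a$. The Chu--Vandermonde identity gives $\Phi_{\alpha,\gamma}(1)=(-1)^{a-1}A_+/2$, where $A_+=\max\{A,0\}$, and similarly for $B$. As $n+m\equiv k+a+b\pmod 2$, we obtain
\begin{equation}
\label{eq:first}
nK(n,m)=\frac{(-1)^{a-1}}2\big(A_++(-1)^kB_+\big)+o(1),\qquad n\to\infty,\quad k/n\to0,\quad k\ge1.
\end{equation}
Here $A_++B_+>0$, because $\sigma<\infty$. This proves the proposition except when $A=B$ and $k$ is odd.

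Suppose then that $A=B$, so that $a,b\ge1$ and $\gamma,\delta>1$. Put
\[
D=\beta^2-\alpha^2=\delta^2-\gamma^2.
\]
If $D=0$, then $\gamma=\delta$, $\alpha=\pm\beta$, and $\alpha-\beta\in2\Z$. As $\alpha,\beta>-1$, this forces $\alpha=\beta$, a case already treated. So let $D\ne0$. It remains to show that, for odd $k$ with $1\le k\le\varepsilon n$, the entries $K(n,m)$ are comparable to $(k^2-1)/n^3$ up to a fixed sign. We treat $K$ as the solution of a discrete wave equation with data at infinity, in the manner of the transformation operators of scattering theory.

The three-term recurrence \cite[(4.5.1)]{Szego}, in orthonormal form, reads
\[
2\cos x\;p_m^{(\alpha,\beta)}=u_{m+1}p_{m+1}^{(\alpha,\beta)}+\frac{2D}{4M^2-1}p_m^{(\alpha,\beta)}+u_mp_{m-1}^{(\alpha,\beta)},
\]
where, with $z=2m+\alpha+\beta$,
\[
u_m^2=\frac{(z^2-(\alpha+\beta)^2)(z^2-(\alpha-\beta)^2)}{z^2(z^2-1)}=1+O(m^{-2}).
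\]
The recurrence for $p_n^{(\gamma,\delta)}$ has the same form, with the same $D$. Write $U(k,S)=K(n,m)$, where $S=n+m$, and compute $\int_0^\pi2\cos x\,p_n^{(\gamma,\delta)}p_m^{(\alpha,\beta)}\,dx$ with each recurrence. For small $\eta$, large $S$, and even $k$ with $0\le k\le\eta S$, we get
\begin{multline}
\label{eq:wave}
U(k+1,S+1)-U(k+1,S-1)-U(k-1,S+1)+U(k-1,S-1)\\
=g(k,S)+O\big(S^{-2}\max|U(k\pm1,S\pm1)|\big).
\end{multline}
The maximum is taken over the four choices of signs, and
\[
g(k,S)=\frac{8Dk(N+M)}{(4M^2-1)(4N^2-1)}\,U(k,S).
\]
By \eqref{eq:first}, $g$ has a fixed sign in this range and $|g(k,S)|\simeq k/S^4$. This includes $k=0$, where $g=0$.

Next, $U(-1,S)=0$ by orthogonality, because $p_n^{(\gamma,\delta)}/p_0^{(\alpha,\beta)}$ is a polynomial in $\cos x$ of degree $n+d$. Also, $U(j,S)\to0$ as $S\to\infty$ for each $j\ge1$. Let $j$ be odd, with $1\le j\le\eta s$ and $s\equiv j-d\pmod2$. We sum \eqref{eq:wave} over $k=0,2,\dots,j-1$ and $S=s+1,s+3,\dots$. The left-hand side telescopes to $-U(j,s)$. The sum $G(j,s)$ of the terms $g$ has a fixed sign, and
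\[
|G(j,s)|\simeq\frac{j^2-1}{s^3}.
\]
Fix such a pair $(j_1,s_1)$ with $s_1$ large, and let $\mu\le1$ be the supremum of $|U(j,s)|$ over odd $j\le j_1$ and $s\ge s_1$. For all these pairs with $j\ge1$,
\[
|U(j,s)+G(j,s)|\le C\frac js\,\mu\le C\eta\mu.
\]
The constants do not increase when $\eta$ decreases. For small $\eta$ we deduce first that $\mu\le C|G(j_1,s_1)|$, and then that
\[
|U(j_1,s_1)+G(j_1,s_1)|\le\tfrac12|G(j_1,s_1)|.
\]
This is the required estimate. Finally, $k^2-1\simeq(k-1)^2$ for odd $k\ge1$, and $\omega\simeq1$ for $k>\varepsilon n$, so the proposition follows. \qed

\section{Proof of Lemmas \ref{lem:Q} and \ref{lem:p}}
\label{sec:lemmas}
Both proofs use the standard Volterra equations for \eqref{eq:ode} along vertical lines. For $x\in\Omega$ with $\re x\le2$ we have $|V_{\gamma,\delta}(x)|\le C|x|^{-2}$, and so
\begin{equation}
\label{eq:V}
|V_{\gamma,\delta}(x+iy)|\le\frac C{|x|^2+y^2},\qquad y\ge0.
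\end{equation}
By \cite[(4.21.6)]{Szego} and Stirling's formula, the leading coefficient of $t_n^{(\gamma,\delta)}P_n^{(\gamma,\delta)}$ is
\begin{equation}
\label{eq:lead}
l_n=t_n^{(\gamma,\delta)}2^{-n}\binom{2n+\gamma+\delta}n=\sqrt{\frac2\pi}\,2^{n+\gamma+\delta}\big(1+O(1/n)\big).
\end{equation}
Moreover, as $\im x\to\infty$ in $\Omega$,
\begin{equation}
\label{eq:inf}
\cos x\sim\frac{e^{-ix}}2,\qquad\sin x\sim\frac{ie^{-ix}}2,\qquad\rho(x)\sim\frac{e^{i\theta_\gamma}e^{-i(\gamma+\delta+1)x/2}}{2^{\gamma+\delta+1}}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
Up to a constant, $Q_n/\rho$ is Jacobi's function of the second kind evaluated at $\cos x$ (see \cite[Section 4.61]{Szego}). Hence $Q_n$ solves \eqref{eq:ode}, and it continues analytically across $(0,\pi)$. When $x$ approaches this interval from above, $\cos x$ approaches $(-1,1)$ from below, and the Sokhotski--Plemelj formula gives $\re Q_n=p_n^{(\gamma,\delta)}$.

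By orthogonality, the integral in \eqref{eq:Q} is asymptotic to $l_n^{-1}(\cos x)^{-n-1}$ as $\im x\to\infty$. Thus, by \eqref{eq:inf},
\[
Q_n(x)=\frac{2^{n+\gamma+\delta+1}}{\pi l_n}\,e^{i(Nx-\theta_\gamma)}v_n(x),\qquad\lim_{\im x\to\infty}v_n(x)=1.
\]
The constant in front is $\sqrt{2/\pi}\,(1+O(1/N))$, by \eqref{eq:lead}. On a vertical line, \eqref{eq:ode} has only one solution asymptotic to $e^{iNx}$. So $v_n$ is the solution, obtained by iteration, of
\[
v_n(x)=1-\int_0^\infty\frac{1-e^{-2Ny}}{2N}\,V_{\gamma,\delta}(x+iy)v_n(x+iy)\,dy.
\]
By \eqref{eq:V}, the $j$-th term of the iteration series is at most $(C/(N|x|))^j/j!$. This proves the asymptotic formula.

Finally, $N^{-2}V_{\gamma,\delta}(\zeta/N)\to(\gamma^2-1/4)\zeta^{-2}$, with the majorant $C|\zeta|^{-2}$. Hence the series for $v_n(\zeta/N)$ converges term by term, and dominatedly, to the corresponding series for $-u''+(\gamma^2-1/4)\zeta^{-2}u=u$. The solution of this equation asymptotic to $\sqrt{2/\pi}\,e^{i(\zeta-\theta_\gamma)}$ is $\sqrt\zeta\,H_\gamma^{(1)}(\zeta)$.
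\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:p}]
The hypergeometric representation \cite[(4.21.2)]{Szego} gives the first formula, with
\[
\Xi_m(x)=\Big(\frac{\sin(x/2)}{x/2}\Big)^{\alpha+1/2}\Big(\cos\frac x2\Big)^{\beta+1/2}\sum_{j\ge0}\frac{\sin^{2j}(x/2)}{j!\,(\alpha+1)_j}\prod_{l=0}^{j-1}\Big(\Big(l+\frac{\alpha+\beta+1}2\Big)^2-M^2\Big).
\]
The product vanishes for $j>m$, and its modulus is at most $(C(m+1))^{2j}$ for $j\le m$. The assertions about $\Xi_m$ follow, the limit being taken term by term.

For $m=0$ the last formula of the lemma is only an upper bound, which is clear. Let $m\ge1$, so that $M\simeq m+1$. Write $x=x_0+iy$, with $x_0\in\Omega$, $|x_0|=2/(m+1)$, and $y\ge0$. By the first part and Cauchy's estimate, $p_m^{(\alpha,\beta)}(x_0)=O(1)$ and $(p_m^{(\alpha,\beta)})'(x_0)=O(M)$. Variation of constants shows that $z(y)=e^{-My}p_m^{(\alpha,\beta)}(x_0+iy)$ satisfies
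\[
z(y)=z_1+z_2e^{-2My}-\int_0^y\frac{1-e^{-2M(y-s)}}{2M}\,V_{\alpha,\beta}(x_0+is)z(s)\,ds,
\]
with $z_1,z_2=O(1)$. By \eqref{eq:V}, $|V_{\alpha,\beta}(x_0+is)|\le CM^2(1+Ms)^{-2}$. Gronwall's inequality gives $|z|\le C$, and then $z$ has a limit at infinity with
\begin{align*}
|z(y)-z(\infty)|&\le C\Big(e^{-2My}+\int_y^\infty\frac{M\,ds}{(1+Ms)^2}+\int_0^y\frac{Me^{-2M(y-s)}}{(1+Ms)^2}\,ds\Big)\\
&\le\frac C{1+My}\le\frac C{(m+1)|x|}.
\end{align*}
From \eqref{eq:lead} and \eqref{eq:inf}, written for $(\alpha,\beta)$, we find that
\[
z(\infty)=\frac{e^{-i(Mx_0-\theta_\alpha)}}{\sqrt{2\pi}}\big(1+O(1/m)\big).
\]
Since $|e^{-iMx_0}|\simeq1$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} K. F. Andersen, Inequalities with weights for discrete Hilbert transforms, \emph{Canad. Math. Bull.} \textbf{20} (1977), 9--16.

\bibitem{AM} K. F. Andersen and B. Muckenhoupt, Weighted weak type Hardy inequalities with applications to Hilbert transforms and maximal functions, \emph{Studia Math.} \textbf{72} (1982), 9--26.

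\bibitem{ACL} A. Arenas, \'O. Ciaurri, and E. Labarga, A weighted transplantation theorem for Jacobi coefficients, arXiv:1812.08422.

\bibitem{ACL2} A. Arenas, \'O. Ciaurri, and E. Labarga, Discrete harmonic analysis associated with Jacobi expansions II: the Riesz transform, arXiv:1902.01761.

\bibitem{Askey} R. Askey, A transplantation theorem for Jacobi coefficients, \emph{Pacific J. Math.} \textbf{21} (1967), 393--404.

\bibitem{AW} R. Askey and S. Wainger, A transplantation theorem for ultraspherical coefficients, \emph{Pacific J. Math.} \textbf{16} (1966), 393--405.

\bibitem{BCFR} J. J. Betancor, A. J. Castro, J. C. Fari\~na, and L. Rodr\'iguez-Mesa, Discrete harmonic analysis associated with ultraspherical expansions, arXiv:1512.01379.

\bibitem{CKP} T. Coulhon, G. Kerkyacharian, and P. Petrushev, Heat kernel generated frames in the setting of Dirichlet spaces, \emph{J. Fourier Anal. Appl.} \textbf{18} (2012), 995--1066.

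\bibitem{Duo} J. Duoandikoetxea, \emph{Fourier Analysis}, Grad. Stud. Math. 29, Amer. Math. Soc., Providence, RI, 2001.

\bibitem{HMW} R. Hunt, B. Muckenhoupt, and R. Wheeden, Weighted norm inequalities for the conjugate function and Hilbert transform, \emph{Trans. Amer. Math. Soc.} \textbf{176} (1973), 227--251.

\bibitem{LS} E. Lomakina and V. Stepanov, On the Hardy-type integral operators in Banach function spaces, \emph{Publ. Mat.} \textbf{42} (1998), 165--194.

\bibitem{MRS} F. J. Mart\'in-Reyes and E. Sawyer, Weighted inequalities for Riemann--Liouville fractional integrals of order one and greater, \emph{Proc. Amer. Math. Soc.} \textbf{106} (1989), 727--733.

\bibitem{MuckH} B. Muckenhoupt, Hardy's inequality with weights, \emph{Studia Math.} \textbf{44} (1972), 31--38.

\bibitem{Muck} B. Muckenhoupt, Transplantation theorems and multiplier theorems for Jacobi series, \emph{Mem. Amer. Math. Soc.} \textbf{64} (1986), no. 356.

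\bibitem{NS} A. Nowak and K. Stempak, Weighted estimates for the Hankel transform transplantation operator, \emph{Tohoku Math. J. (2)} \textbf{58} (2006), 277--301.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Sch} S. Schindler, Explicit integral transform proofs of some transplantation theorems for the Hankel transform, \emph{SIAM J. Math. Anal.} \textbf{4} (1973), 367--384.

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, Providence, RI, 1975.

\end{thebibliography}

\end{document}
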